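\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\newcommand*{\C}{\mathbb C}
\newcommand*{\M}{\mathcal M}
\newcommand*{\vv}{\mathbf v}
\newcommand*{\uu}{\mathbf u}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\h}{\mathfrak h}
\newcommand*{\m}{\mathfrak m}
\newcommand*{\sst}{\theta\text{-}\mathrm{ss}}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
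\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\title{A Short Proof of the Reducedness of Quiver Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Yehao Zhou's theorem that a quiver scheme is reduced whenever the moment map is flat along the semistable part of the fiber. In a minimal counterexample, a nilpotent invariant has to be supported on the null cone. A dimension count then shows that the quiver scheme is a flat degeneration of one reduced point. The argument is the same for all quivers and all parameters.
\end{abstract}

\maketitle

\section{Introduction}

Nakajima's quiver varieties \cite{Nak} are basic objects of geometric representation theory and of supersymmetric gauge theory. They are quotients of fibers of a moment map, so they come with a natural scheme structure. Nilpotents in this structure are invisible to cohomology, but they matter as soon as one counts or quantizes functions.

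We use the notation of \cite{Zhou}. Let $Q$ be a finite quiver with vertices $Q_0$ and arrows $Q_1$, where an arrow $a$ goes from $t(a)$ to $h(a)$ and loops are allowed. Let $\vv\in\mathbb N^{Q_0}$ be a non-zero dimension vector. Vertices with $\vv_i=0$ play no role, and we delete them. Put
\[
R(Q,\vv)=\bigoplus_{a\in Q_1}\Hom(\C^{\vv_{t(a)}},\C^{\vv_{h(a)}}),
\qquad
G(\vv)=\Big(\prod_{i\in Q_0}\GL(\vv_i)\Big)\Big/\C^\times ,
\]
and let $\mu:T^*R(Q,\vv)\to\g(\vv)^*$ be the moment map. The $G(\vv)$-fixed points of $\g(\vv)^*$ form the space $Z=\{\lambda\in\C^{Q_0}\mid\lambda\cdot\vv=0\}$. Stability parameters in the sense of King \cite{King} form the space $\Theta=\{\theta\in\mathbb Q^{Q_0}\mid\theta\cdot\vv=0\}$.

\begin{definition}
The \emph{quiver scheme} attached to $(\theta,\lambda)\in\Theta\times Z$ is the GIT quotient
\[
\M^\theta_\lambda(Q,\vv)=\mu^{-1}(\lambda)^{\sst}/\!\!/G(\vv)
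\]
of the $\theta$-semistable part of the scheme-theoretic fiber. For $\theta=\lambda=0$ it is $\M_0(Q,\vv)=\Spec\C[\mu^{-1}(0)]^{G(\vv)}$.
\end{definition}

Reducedness was proved by Crawley-Boevey \cite{CBgeom} for $\theta=0$ when the fiber contains a simple representation, and Bellamy and Schedler \cite{BS} obtained a version with stability parameters. Gan and Ginzburg \cite{GG} treated the framed Jordan quiver. Zhou unified these results in the following theorem.

\begin{customthm}{A}[{\cite[Theorem A]{Zhou}}]\label{thm:main}
Let $(\theta,\lambda)\in\Theta\times Z$, and suppose that $\mu$ is flat at every point of $\mu^{-1}(\lambda)^{\sst}$. Then $\M^\theta_\lambda(Q,\vv)$ is reduced.
\end{customthm}

This includes \cite[Theorem B]{Zhou}, where $\mu$ is flat everywhere. Our purpose is to give a simpler proof of Theorem \ref{thm:main}. We deduce it from the following special case.

\begin{customthm}{A$_0$}\label{thm:central}
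For every $(Q,\vv)$ with flat moment map, $\M_0(Q,\vv)$ is reduced.
\end{customthm}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It shows that the family of quiver schemes over $Z$ is normal, and passes to the fibers by a vanishing theorem for variation of GIT. It relies on Crawley-Boevey's flatness criterion and normality theorem \cite{CBgeom,CBnorm}, on the fact that quiver varieties have symplectic singularities \cite{BS}, on the three earlier reducedness theorems, and on an analysis of two-vertex quivers in eight cases.

The proof below uses none of these, and it does not use Luna's slice theorem. Besides textbook algebraic geometry and complete reducibility, it needs only the Hilbert--Mumford criterion and King's description of closed orbits. The idea is to follow the support of a single nilpotent invariant $f\ne0$. Remove the trivial summand of $T^*R(Q,\vv)$. By induction, $f$ is supported on the null cone in $\mu^{-1}(0)$, which is isotropic. By flatness, the support of $f$ has the same dimension as $\mu^{-1}(0)$. These two facts force the quotient to have expected dimension zero, and in that case it deforms flatly to one reduced point.

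\begin{remark}
Most of the tools are known, and we prove them in the form that we need. The slice in Lemma \ref{lem:slice} and the linear algebra behind it are due to Crawley-Boevey \cite[\S\S2--4]{CBnorm}. The slice was extended to $\theta\neq0$ in \cite{BS}, and Zhou also uses it to run an induction and to reduce to flat $\mu$. Lemma \ref{lem:null} goes back to Lusztig \cite{Lus} for quivers without loops; see \cite[\S6]{CBnorm} and Timashev--Zhgoon \cite[Proposition 5]{TZ} for more general statements. Slices are combined with bounds on null cones in \cite{CBnorm} and by Herbig, Schwarz and Seaton \cite[\S2]{HSS}, who deduce that $\mu^{-1}(0)$ is reduced when all the null cones are small. In Proposition \ref{prop:point}, the uniqueness of the orbit is an instance of \cite[Lemma 1]{CBexc} in its deformed version, and the one-parameter family is that of \cite{CBVdB}. What we add is the observation that a null cone large enough to support a nilpotent invariant leads directly to the situation of that proposition. For finite type quivers and zero parameters, Bertsch and Gammelgaard \cite{BG} obtain reduced points by another method, based on the Le Bruyn--Procesi theorem.
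\end{remark}

Here is the plan of the paper. Section \ref{sec:prelim} treats flatness, the transverse slice and the null cone, and reduces Theorem \ref{thm:main} to Theorem \ref{thm:central}. Section \ref{sec:proof} proves Theorem \ref{thm:central}, first in expected dimension zero and then in general.

\section{Preliminaries on Moment Maps}\label{sec:prelim}

Let $G$ be a connected reductive group and $(V,\omega)$ a symplectic $G$-module. Its moment map $\mu=\mu_V:V\to\g^*$ is given by $\langle\mu(x),\xi\rangle=\frac12\omega(\xi x,x)$, so that
\begin{equation}\label{eq:dmu}
\langle d\mu_x(u),\xi\rangle=\omega(\xi x,u).
\end{equation}
Thus $\ker d\mu_x=(\g x)^\perp$, and $\mu$ is smooth at points with trivial stabilizer. If $\mu(x)$ is fixed by $G$, then $\mu$ is constant on $Gx$, so $\g x$ is isotropic.

For a regular function $f$ on a scheme, $\Supp(f)$ is the closed set of points at which the \emph{germ} of $f$ is non-zero. It is empty only if $f=0$, and it is $G$-stable if $f$ is $G$-invariant.

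\subsection{Flatness of the moment map}
We use flatness through the following standard facts.

\begin{lemma}\label{lem:flat}
Let $V$ be a symplectic $G$-module.
\begin{enumerate}
\item $\mu$ is flat at $x$ if and only if $\dim_x\mu^{-1}(\mu(x))=\dim V-\dim G$.
\item If $\mu$ is flat at $0$, then it is flat.
\item If $\mu$ is flat and $0\ne f\in\C[\mu^{-1}(0)]$, then $\dim\Supp(f)=\dim V-\dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the fiber dimension criterion for a morphism of smooth varieties \cite[Theorems 15.1 and 23.1]{Mat}. Part (2) holds because the non-flat locus is closed and stable under dilations. In (3), the fiber $\mu^{-1}(0)$ is a complete intersection of pure dimension $\dim V-\dim G$, so it has no embedded components \cite[Theorem 17.6]{Mat}. A prime minimal over the annihilator of $f$ is an associated prime of $\C[\mu^{-1}(0)]$. Hence $\Supp(f)$ contains an irreducible component.
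\end{proof}

\subsection{Quivers and trivial summands}\label{subsec:trivial}
The space $T^*R(Q,\vv)$ consists of the representations of the doubled quiver $\overline Q$, which has a reverse arrow $a^*$ for each $a\in Q_1$. For such $a$ put $a^{**}=a$, $\epsilon(a)=1$ and $\epsilon(a^*)=-1$. We regard all matrices as endomorphisms of $\bigoplus_i\C^{\vv_i}$. The trace pairing identifies $\g(\vv)^*$ with the elements of total trace zero in $E=\bigoplus_i\End(\C^{\vv_i})$, and $Z$ with the central ones among them. Then
\begin{equation}\label{eq:quiver}
\omega(x,y)=\sum_{a\in\overline Q_1}\epsilon(a)\tr(x_ay_{a^*}),
\qquad
\mu(x)=\sum_{a\in\overline Q_1}\epsilon(a)x_ax_{a^*}.
\end{equation}

Let $R_0(Q,\vv)\subset R(Q,\vv)$ be the subspace on which every loop has trace zero. Then $T^*R_0(Q,\vv)$ has no non-zero fixed vector, and $T^*R(Q,\vv)$ is the orthogonal sum of $T^*R_0(Q,\vv)$ and a trivial module.

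In general, adding a trivial symplectic module $F$ to a symplectic $G$-module replaces $\mu^{-1}(0)$ by $\mu^{-1}(0)\times F$. This affects neither the flatness of $\mu$ nor the reducedness of $\C[\mu^{-1}(0)]^G$.

\subsection{Transverse slice}
We start with some linear algebra.

\begin{lemma}\label{lem:split}
Let $H$ be reductive, and let $U$ be an isotropic submodule of a symplectic $H$-module $V$. There is an isotropic submodule $U'$ that is paired perfectly with $U$. Thus $V$ is the orthogonal sum of $U\oplus U'\cong T^*U$ and the symplectic submodule $(U\oplus U')^\perp$.
\end{lemma}

\begin{proof}
Let $D$ be an $H$-stable complement of $U^\perp$; it is paired perfectly with $U$. Define an equivariant map $s:D\to U$ by $\omega(s(d),d')=\omega(d,d')$ for $d,d'\in D$, and take $U'=\{d-\frac12s(d)\mid d\in D\}$.
\end{proof}

We only need to know when the germ of an invariant function vanishes, so the following weak slice theorem is enough.

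\begin{lemma}\label{lem:slice}
Let $G=G(\vv)$. Suppose that the orbit of $x\in\mu^{-1}(\lambda)^{\sst}$ is closed in $\mu^{-1}(\lambda)^{\sst}$ and that $\mu$ is flat at $x$. Then there is a quiver $(\hat Q,\hat\vv)$ with $G(\hat\vv)\cong G_x$ such that:
\begin{enumerate}
\item the moment map of $(\hat Q,\hat\vv)$ is flat;
\item if $\M_0(\hat Q,\hat\vv)$ is reduced, then $x\notin\Supp(f)$ for every nilpotent $G$-invariant function $f$ on a $G$-stable open neighborhood of $x$ in $\mu^{-1}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The quiver.} By \cite[Proposition 3.2]{King}, a point with closed orbit in the semistable locus is a direct sum of $\theta$-stable representations. Write $x=x_1^{\oplus k_1}\oplus\dots\oplus x_r^{\oplus k_r}$ with the $x_t$ stable and pairwise non-isomorphic. Schur's lemma gives $\Aut(x)=\prod_t\GL(k_t)$. So $H=G_x$ is $G(\hat\vv)$, where $\hat\vv=(k_1,\dots,k_r)$. Apply Lemma \ref{lem:split} to $T=\g x$ in $V=T^*R(Q,\vv)$:
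\[
V=T\oplus T'\oplus W,\qquad W=(T\oplus T')^\perp .
\]

As an $\Aut(x)$-module, each $\C^{\vv_i}$ is a sum of copies of the $\C^{k_t}$. Hence every non-trivial irreducible $H$-submodule of $V$ is isomorphic to $\Hom(\C^{k_s},\C^{k_t})$ with $s\neq t$, or to $\mathfrak{sl}(k_t)$. The first module is not self-dual, and all invariant bilinear forms on the second are symmetric. So these submodules are isotropic, and repeated use of Lemma \ref{lem:split} gives
\[
W\cong T^*U_1\oplus\dots\oplus T^*U_l\oplus W^H
\]
with each $U_j$ of one of the two types. Let $\hat Q$ have vertices $1,\dots,r$, an arrow $s\to t$ for each $U_j\cong\Hom(\C^{k_s},\C^{k_t})$, and a loop at $t$ for each $U_j\cong\mathfrak{sl}(k_t)$. Then $W\cong T^*R_0(\hat Q,\hat\vv)\oplus W^H$. By \ref{subsec:trivial}, we may use $\mu_W:W\to\h^*$ in place of the moment map of $(\hat Q,\hat\vv)$ in both (1) and (2).

\emph{The slice.} Put $C=T'\oplus W$, and let $S\subset C$ be the closed subscheme defined by $\mu(x+c)=\lambda$. The map $G\times C\to V$, $(g,c)\mapsto g(x+c)$, has surjective differential at $(1,0)$, and the scheme-theoretic preimage of $\mu^{-1}(\lambda)$ is $G\times S$. By base change,
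\begin{equation}\label{eq:alpha}
\alpha:G\times S\to\mu^{-1}(\lambda)\quad\text{is smooth at $(1,0)$},
\end{equation}
of relative dimension $\dim G-\dim T=\dim H$.

Write $c=u+w$ with $u\in T'$ and $w\in W$. An element $\xi\in\h$ kills $x$ and preserves $T'$ and $W$. Since $T'$ is orthogonal to $C$,
\[
\langle\mu(x+c)-\mu(x),\xi\rangle=\tfrac12\omega(\xi c,c)=\tfrac12\omega(\xi w,w).
\]
Choose an $H$-stable decomposition $\g=\m\oplus\h$. We have shown that
\[
\mu(x+c)-\lambda=(\nu(c),\mu_W(w))\in\m^*\oplus\h^*
\]
for some map $\nu:C\to\m^*$. By \eqref{eq:dmu}, $\langle d\nu_0(c),\xi\rangle=\omega(\xi x,u)$ for $\xi\in\m$. As $\xi\mapsto\xi x$ identifies $\m$ with $T$, the map $d\nu_0$ restricts to an isomorphism $T'\to\m^*$. Therefore the map $C\to\m^*\oplus W$, $c\mapsto(\nu(c),w)$, is \'etale at $0$. The preimage of $\{0\}\times\mu_W^{-1}(0)$ is $S$, so the $H$-equivariant projection
\begin{equation}\label{eq:beta}
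S\to\mu_W^{-1}(0)\quad\text{is \'etale at $0$}.
\end{equation}

\emph{Proof of (1).} By \eqref{eq:alpha}, \eqref{eq:beta} and flatness at $x$,
\[
\dim_0\mu_W^{-1}(0)=\dim_0S=\dim V-2\dim G+\dim H=\dim W-\dim H .
\]
So $\mu_W$ is flat by Lemma \ref{lem:flat}.

\emph{Proof of (2).} The function $f_S(c)=f(x+c)$ is nilpotent and $H$-invariant on a neighborhood of $0$ in $S$. By \eqref{eq:beta} there is an $H$-equivariant embedding of rings
\[
\mathcal O_{S,0}\subset\widehat{\mathcal O}_{S,0}\cong\prod_{d\ge0}\C[\mu_W^{-1}(0)]_d ,
\]
where $d$ is the polynomial degree. If the germ of $f_S$ were non-zero, its term of lowest degree would be a non-zero nilpotent element of the reduced ring $\C[\mu_W^{-1}(0)]^H$. Hence this germ is zero. Since $f$ is invariant, $\alpha^*f$ is the pullback of $f_S$ under $G\times S\to S$, so it has zero germ at $(1,0)$. By \eqref{eq:alpha}, the homomorphism $\alpha^*:\mathcal O_{\mu^{-1}(\lambda),x}\to\mathcal O_{G\times S,(1,0)}$ is flat and local, hence injective. Thus $f$ has zero germ at $x$.
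\end{proof}

\begin{proposition}\label{prop:reduction}
Theorem \ref{thm:main} follows from Theorem \ref{thm:central}.
\end{proposition}

\begin{proof}
Let $\pi:\mu^{-1}(\lambda)^{\sst}\to\M^\theta_\lambda(Q,\vv)$ be the quotient map. A nilpotent function on an open subset $\Omega$ of the quotient is a nilpotent invariant function $f$ on $\pi^{-1}(\Omega)$. Suppose that $f\neq0$, and take an orbit of minimal dimension in $\Supp(f)$. It is closed in a fiber of $\pi$, hence in $\mu^{-1}(\lambda)^{\sst}$. Apply Lemma \ref{lem:slice} to a point $x$ of this orbit. By part (1) and Theorem \ref{thm:central}, $\M_0(\hat Q,\hat\vv)$ is reduced. Part (2) then gives $x\notin\Supp(f)$, a contradiction.
\end{proof}

\subsection{The null cone}
The last preliminary is a dimension bound.

\begin{lemma}\label{lem:null}
For every symplectic $G$-module $V$, the set
\[
\mathcal N=\{y\in\mu^{-1}(0)\mid 0\in\overline{Gy}\}
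\]
has dimension at most $\frac12\dim V$.
\end{lemma}

\begin{proof}
For a cocharacter $\gamma$ of a fixed maximal torus, let $V_\gamma^+$ be the sum of the weight spaces on which $\gamma$ has strictly positive weight. These subspaces are isotropic, and there are finitely many of them. The Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK} says that an orbit with $0$ in its closure meets some $V_\gamma^+$. So $\mathcal N$ is a finite union of sets $GY$, where $Y$ is a smooth irreducible locally closed subvariety of some $V_\gamma^+\cap\mu^{-1}(0)$.

The differential of the action map $G\times Y\to V$ at $(g,y)$ has image $g(\g y+T_yY)$. This space is isotropic, because $T_yY\subset V_\gamma^+$ and because $\g y+T_yY\subset\ker d\mu_y=(\g y)^\perp$. By generic smoothness, $\dim GY\le\frac12\dim V$.
\end{proof}

\section{Proof of Theorem A$_0$}\label{sec:proof}

\subsection{Case of expected dimension zero}
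Here we compare the fiber over $0$ with the fiber over a generic point of $Z$.

\begin{proposition}\label{prop:point}
If $\mu$ is flat and $\dim R(Q,\vv)=\dim G(\vv)$, then $\C[\M_0(Q,\vv)]=\C$.
\end{proposition}

\begin{proof}
Put $G=G(\vv)$ and $V=T^*R(Q,\vv)$. The hypothesis on dimensions reads
\[
\sum_{i\in Q_0}\vv_i^2-\sum_{a\in Q_1}\vv_{t(a)}\vv_{h(a)}=1,
\]
so the $\vv_i$ have no common factor. Thus no dimension vector $\uu\le\vv$ other than $0$ and $\vv$ is proportional to $\vv$, and we can choose $\zeta\in Z$ with $\zeta\cdot\uu\neq0$ for all such $\uu$.

If $x\in\mu^{-1}(\zeta)$ has a subrepresentation of dimension $\uu$, then taking the trace of $\mu(x)$ on it gives $\zeta\cdot\uu=0$ by \eqref{eq:quiver}. So every $x\in\mu^{-1}(\zeta)$ is simple and has trivial stabilizer. In particular the scheme $\mu^{-1}(\zeta)$ is smooth.

We claim that it contains at most one orbit. Suppose that $x,y\in\mu^{-1}(\zeta)$ are not isomorphic. By Schur's lemma, the two linear maps $E\to V$ given by $\phi\mapsto\phi x-y\phi$ and $\psi\mapsto\psi y-x\psi$ are injective. By \eqref{eq:quiver},
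\begin{align*}
\omega(\phi x-y\phi,\psi y-x\psi)
={}&\sum_{a\in\overline Q_1}\epsilon(a)\tr(\phi x_a\psi y_{a^*}+\phi x_{a^*}\psi y_a)\\
&+\tr(\phi\psi\mu(y))-\tr(\psi\phi\mu(x)).
\end{align*}
In the sum, the terms for $a$ and $a^*$ cancel. The last two terms cancel because $\mu(x)=\mu(y)=\zeta$ is central in $E$. So the two images are orthogonal, and $2\dim E\le\dim V=2\dim G=2\dim E-2$. This is absurd, and the claim follows. Together with smoothness it gives
\begin{equation}\label{eq:generic}
\dim_\C\C[\mu^{-1}(\zeta)]^G\le1 .
\end{equation}

Now let $B$ be the coordinate ring of the subscheme $\{(x,z)\mid\mu(x)=z\zeta\}$ of $V\times\C$, graded by $\deg V^*=1$ and $\deg z=2$. It is flat over $\C[z]$, by base change from $\mu$. So $B^G$ is a non-negatively graded $\C[z]$-module on which $z$ acts injectively. Such a module is free: a homogeneous basis of $B^G/zB^G$ lifts to a basis. Its fibers at $z=0$ and $z=1$ therefore have the same dimension. Since taking invariants is exact, these fibers are $\C[\mu^{-1}(0)]^G$ and $\C[\mu^{-1}(\zeta)]^G$. The first contains the constants, so it equals $\C$ by \eqref{eq:generic}.
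\end{proof}

\subsection{General case}
It remains to show that a minimal counterexample falls under Proposition \ref{prop:point}.

\begin{proof}[Proof of Theorem \ref{thm:central}]
Take a counterexample $(Q,\vv)$ for which $G=G(\vv)$ has the smallest dimension. Put $R_0=R_0(Q,\vv)$ and $n=\dim R_0$, and let $X$ be the zero fiber of the moment map of $T^*R_0$. By \ref{subsec:trivial}, this moment map is flat, $\mu^{-1}(0)=X\times F$ for a trivial module $F$, and there is a nilpotent element $f\neq0$ in $\C[X]^G$.

Let $x\ne0$ be a point of $X$ with closed orbit. It is not a fixed point and $G$ is connected, so $\dim G_x<\dim G$. Apply Lemma \ref{lem:slice} with $\theta=\lambda=0$. By part (1) and minimality, $\M_0(\hat Q,\hat\vv)$ is reduced. Part (2), applied to the pullback of $f$ to $X\times F$, gives $x\notin\Supp(f)$.

The set $\Supp(f)$ is closed and $G$-stable, and every orbit closure contains a closed orbit. So every orbit in $\Supp(f)$ has $0$ in its closure. Lemmas \ref{lem:flat} and \ref{lem:null} now give
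\begin{equation}\label{eq:squeeze}
2n-\dim G=\dim X=\dim\Supp(f)\le n .
\end{equation}
Equality holds, because $X$ contains the zero section $R_0$. Hence $n=\dim G$.

Suppose that $Q$ has a loop $a$ at a vertex $i$ with $\vv_i\ge2$. Given $x\in R_0$ with $x_a\neq0$ and $c\in\C$, put $x_{a^*}=cx_a$ and let all other reverse arrows act by zero. By \eqref{eq:quiver}, this gives a subset of $X$ of dimension $n+1$, contradicting \eqref{eq:squeeze}.

So all loops are at vertices with $\vv_i=1$, where a matrix of trace zero is zero. This means that $R_0=R(Q',\vv)$, where $Q'$ is $Q$ with its loops removed. The moment map of $(Q',\vv)$ is flat, and $\dim R(Q',\vv)=\dim G$. Proposition \ref{prop:point} gives $\C[X]^G=\C$, which contradicts the existence of $f$.
\end{proof}

By Proposition \ref{prop:reduction}, this also proves Theorem \ref{thm:main}.

\begin{remark}
The generic central parameter $\zeta$ is essential, and Proposition \ref{prop:point} fails for general symplectic modules. Let $\SL_2$ act on $\C^2\otimes\C^3$, the space of pairs $(u,w)$ of vectors in $\C^3$. The components of the moment map are $u\cdot u$, $u\cdot w$ and $w\cdot w$. They vanish exactly when $u$ and $w$ lie on a common isotropic line, so the zero fiber has dimension $3$ and the moment map is flat. The coordinates of $u\times w$ are invariants that vanish at every point of this fiber, but they are not linear combinations of the three quadrics. They are therefore non-zero nilpotents.
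\end{remark}

\end{document}
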